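\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\HHbar}{\overline{\mathbb{H}}{}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{A short proof that braid groups are not realized by homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lei Chen's theorem that, for $n\ge 6$, the braid group $B_n$ does not lift to the homeomorphism group of the disk with $n$ marked points, and of the corresponding statements for the sphere. In place of Markovic's theory of minimal decompositions we use Brouwer's fixed point theorem and a winding number estimate in the hyperbolic plane.
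\end{abstract}

\maketitle

\section{introduction}

Write $S_{0;n}$ for the sphere with a set of $n$ marked points, $S_{0;n,1}$ for the same surface with one further, distinguished marked point, and $S_{0;n}^1$ for the closed disk with $n$ interior marked points. If $S$ is one of these surfaces, $\Homeo_+(S)$ consists of the orientation-preserving homeomorphisms that permute the $n$ points and fix the distinguished point and every boundary point, when these are present. Its group of components is the \emph{mapping class group} $\Mod(S)$, and $\Mod(S_{0;n}^1)$ is the braid group $B_n$. We denote the quotient map
\[
\Homeo_+(S)\to \Mod(S)
\]
by $pr_{0;n}$, $pr_{0;n,1}$ or $pr_{0;n}^1$ accordingly. Our purpose is to give an elementary proof of the main theorem of \cite{Chen}.

\begin{thm}[Chen]\label{main}
Let $n\ge 6$. None of the homomorphisms $pr_{0;n}$, $pr_{0;n,1}$, $pr_{0;n}^1$ admits a section.
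\end{thm}

Let $S_g$ be the closed oriented surface of genus $g$, and let $\mathcal{H}_g<\Mod(S_g)$ be the centralizer of the class $\tau$ of a hyper-elliptic involution. As in \cite{Chen}, the theorem has the following consequence.

\begin{cor}[Chen]\label{nielsen}
For $g\ge 2$, the group $\mathcal{H}_g$ does not lift to $\Homeo_+(S_g)$. Hence neither does $\Mod(S_g)$.
\end{cor}

\para{Historic remark}
Morita \cite{Mor} showed that $\Mod(S_g)$ does not lift to the diffeomorphism group when $g$ is large. The question for homeomorphisms was settled by Markovic \cite{Mar} for $g\ge 6$ and by Markovic--Saric \cite{MS} for $g\ge 2$, and Le Calvez \cite{LC} simplified parts of their argument. For braid groups, Thurston \cite{Thu} realized $B_3$ by homeomorphisms, and Salter--Tshishiku \cite{ST} excluded realizations of $B_n$ by diffeomorphisms for $n\ge 5$. Chen \cite{Chen} then proved Theorem \ref{main} using Markovic's theory. Later Chen--Salter \cite{CS} found an elementary proof for $\Mod(S_g)$. Their proof needs an element of finite order, so it does not apply to $B_n$, and we know of no earlier proof of Theorem \ref{main} other than the original one. The survey \cite{MT} describes many related problems.

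\para{Idea of the proof}
A section would give an action on the hyperbolic plane of a group $G=\Gamma\rtimes B_6$, where $\Gamma$ is a cocompact Fuchsian group. There is an element $\alpha\in G$ that acts on the circle at infinity as a rotation of order $6$ and whose sixth power is central. By Brouwer's theorem, $\alpha$ fixes a point $y$. Although $\alpha$ need not act with finite order, a winding number argument shows that the fixed sets of all conjugates of $\alpha^2$ and $\alpha^3$ have uniformly bounded diameter. Consequently
\[
\sup_{g\in G}d(gy,ghy)<\infty
\]
whenever $h$ commutes with $\alpha^2$ or with $\alpha^3$. These elements generate $G$, so the supremum is finite for every $h\in G$. Letting $g$ run through the powers of a Dehn twist gives a contradiction.

\para{Connection with the work of Chen \cite{Chen} and Chen--Salter \cite{CS}}
The reduction to six points and the idea of generating the group by the centralizers of $\alpha^2$ and $\alpha^3$ are Chen's, and Lemma \ref{generate} is a variant of her computation. Applying that idea to the lifted action on the hyperbolic plane is due to Chen--Salter. Both papers need $\alpha$ to act as a periodic map, whose fixed points are known by the theorem of Brouwer, Ker\'ekj\'art\'o and Eilenberg. To arrange this for braid groups, \cite{Chen} passes to a quotient of the surface on which the center acts trivially. That step rests on minimal decompositions, on shadowing for Anosov maps and on Moore's theorem. What is new here is that a bound on the diameter of the fixed sets is enough. No quotient has to be constructed, and none of these four tools enters our proof of Theorem \ref{main}.

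The diameter bound, Theorem \ref{key}, comes from the familiar fact that distant fixed points of a homeomorphism with bounded displacement are unlinked; compare \cite[Proposition 3.6]{KT}. Asking two orbits to stay a bounded distance apart is modeled on global shadowing \cite{Han}, and the final contradiction is akin to the distortion of point-pushing subgroups \cite{BFP}. We use no result from these three papers.

\para{Structure of the paper}
Section 2 treats six marked points, assuming Theorem \ref{key}. Section 3 deduces Theorem \ref{main} and Corollary \ref{nielsen}. Section 4 contains the proof of Theorem \ref{key}, which is independent of the rest.

\section{a local argument}

Let $\sigma_1,\dots,\sigma_5$ be the standard generators of $B_6$. The natural homomorphism $B_6\to \Mod(S_{0;6})$ sends them to the half twists about a chain of five arcs.

\begin{thm}\label{local}
There is no homomorphism $\rho:B_6\to \Homeo_+(S_{0;6})$ such that $pr_{0;6}\circ\rho$ is the natural homomorphism.
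\end{thm}

\subsection{Lifting to the hyperbolic plane}
Let $\HH$ be the hyperbolic plane, $d$ its distance, and $\HHbar$ the closed disk obtained by adding the circle at infinity. Take a regular right-angled hexagon $Q\subset\HH$ with consecutive vertices $v_i$, $i\in\Z/6$, and let $x_i$ be the rotation by $\pi$ about $v_i$. The orientation-preserving subgroup of the reflection group of $Q$ is the cocompact Fuchsian group
\[
\Gamma=\langle x_1,\dots,x_6\mid x_1^2=\dots=x_6^2=x_1x_2\cdots x_6=1\rangle .
\]
Its center is trivial, since a central element fixes every $v_i$.

The quotient $\HH/\Gamma$ is a sphere, the double of $Q$. We identify it with $S_{0;6}$ so that the vertices give the set $P$ of marked points and the sides $[v_i,v_{i+1}]$, $1\le i\le 5$, give the chain of arcs. Over $S^2-P$, the projection from $\HH$ is the regular cover associated with the surjection $\pi_1(S^2-P)\to\Gamma$ that sends the standard loop around the $i$th point to $x_i$.

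With the appropriate choice of orientation, the half twists act on the standard loops by Artin's formulas \cite[Chapter 1]{Bir}. These formulas descend to an action $b\mapsto b_*$ of $B_6$ on $\Gamma$:
\begin{equation}\label{artin}
(\sigma_i)_*:\qquad x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,\qquad x_j\mapsto x_j\quad (j\ne i,i+1).
\end{equation}
Let $G=\Gamma\rtimes B_6$, so that $b\gamma b^{-1}=b_*(\gamma)$ for $b\in B_6$ and $\gamma\in\Gamma$.

\begin{lem}\label{lift}
If a homomorphism $\rho$ as in Theorem \ref{local} exists, then the action of $\Gamma$ on $\HHbar$ extends to an action of $G$ by homeomorphisms.
\end{lem}

\begin{proof}
The kernel of $\pi_1(S^2-P)\to\Gamma$ is normally generated by the squares of the loops around the marked points, so every $\rho(b)$ preserves it. Thus $\rho(b)$ lifts to the cover, and the lifts extend over the branch points to homeomorphisms of $\HH$. These lifts normalize $\Gamma$ and differ from one another by elements of $\Gamma$. The outer automorphism of $\Gamma$ that they induce depends only on the mapping class of $\rho(b)$, so it is the class of $b_*$. As $\Gamma$ has trivial center, exactly one lift $\tilde b$ satisfies $\tilde b\gamma\tilde b^{-1}=b_*(\gamma)$ for all $\gamma\in\Gamma$. By uniqueness, $b\mapsto\tilde b$ is a homomorphism, and we obtain an action of $G$ on $\HH$.

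By a classical theorem of Nielsen, any lift to $\HH$ of an orientation-preserving homeomorphism of a closed oriented hyperbolic surface extends uniquely to a homeomorphism of $\HHbar$; see \cite[Lemma 3.7]{CB}. This applies to each element of $G$, because $G$ normalizes the torsion-free, index two subgroup of $\Gamma$ formed by the words of even length.
\end{proof}

\subsection{Two centralizers}
Put $\delta=\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5$. Recall that $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ for $1\le i\le 4$, and that $\delta^6$ is central in $B_6$. Define
\[
\alpha=x_1^{-1}\delta\in G,
\]
and write $C(h)$ for the centralizer in $G$ of an element $h$.

\begin{lem}\label{generate}
The element $\alpha$ has the following properties.
\begin{enumerate}
\item $\alpha x_i\alpha^{-1}=x_{i+1}$ for all $i\in\Z/6$.
\item $\alpha^6$ is central in $G$.
\item $C(\alpha^2)$ and $C(\alpha^3)$ together generate $G$.
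\end{enumerate}
\end{lem}

\begin{proof}
From \eqref{artin} we get $\delta x_i\delta^{-1}=x_1x_{i+1}x_1^{-1}$ for all $i\in\Z/6$, which is (1). In particular $\alpha^6$ commutes with $\Gamma$. It also commutes with $B_6$, because
\[
\delta^6=(x_1\alpha)^6=x_1x_2\cdots x_6\,\alpha^6=\alpha^6 .
\]
This proves (2).

Since $x_1$ commutes with $\sigma_2,\dots,\sigma_5$, we have $\alpha\sigma_i\alpha^{-1}=\sigma_{i+1}$ for $1\le i\le 4$. Set $\sigma_6=\alpha\sigma_5\alpha^{-1}\in G$. By (2), the relation $\alpha\sigma_i\alpha^{-1}=\sigma_{i+1}$ then holds for all $i\in\Z/6$. As $\sigma_1$ commutes with $\sigma_3,\sigma_4,\sigma_5$, each $\sigma_i$ commutes with $\sigma_{i+2},\sigma_{i+3},\sigma_{i+4}$. Hence
\[
\sigma_i\sigma_{i+2}\sigma_{i+4}\in C(\alpha^2)\qquad\text{and}\qquad \sigma_i\sigma_{i+3}\in C(\alpha^3).
\]
The subgroup $K$ generated by the two centralizers therefore contains
\begin{align*}
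(\sigma_1\sigma_3\sigma_5)(\sigma_2\sigma_5)^{-1}(\sigma_2\sigma_4\sigma_6)(\sigma_3\sigma_6)^{-1}
&=\sigma_1\sigma_3\sigma_4\sigma_3^{-1}\\
&=\sigma_1\sigma_4^{-1}\sigma_3\sigma_4
=(\sigma_1\sigma_4)^{-1}(\sigma_1\sigma_3)(\sigma_1\sigma_4).
\end{align*}
So $K$ contains $\sigma_1\sigma_3$, and then $\sigma_5=(\sigma_1\sigma_3)^{-1}(\sigma_1\sigma_3\sigma_5)$. Since $\alpha\in K$, it contains every $\sigma_i$, then $x_1=\delta\alpha^{-1}$, and finally every $x_i$. Thus $K=G$.
\end{proof}

\subsection{The proof of Theorem \ref{local}}
We need one estimate on fixed points, whose proof is given in Section 4.

\begin{thm}\label{key}
Let $f$ be a homeomorphism of $\HHbar$ with no fixed point on the circle at infinity. Suppose that there are $m\ge 1$ and $L\ge 0$ such that $d(w,f^m(w))\le L$ for all $w\in\HH$. Then $d(p,q)\le L$ for any two fixed points $p,q$ of $f$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{local}]
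Suppose that $\rho$ exists, and let $G$ act on $\HHbar$ as in Lemma \ref{lift}. If a homeomorphism $\phi$ of $\HHbar$ commutes with $\Gamma$, then the continuous function $w\mapsto d(w,\phi(w))$ on $\HH$ is $\Gamma$-invariant, hence bounded. In particular, $\phi$ is the identity on the circle at infinity. We use this twice. First, since $\alpha^6$ is central, there is a constant $L$ with
\[
d(w,\alpha^6w)\le L\qquad\text{for all }w\in\HH .
\]
Second, let $R$ be the rotation about the center of $Q$ with $R(v_i)=v_{i+1}$. By Lemma \ref{generate}(1), $R^{-1}\alpha$ commutes with $\Gamma$, so $\alpha$ agrees with $R$ on the circle at infinity. Thus $\alpha$, $\alpha^2$ and $\alpha^3$ have no fixed point on that circle. By Brouwer's fixed point theorem, $\alpha$ fixes a point $y$, which must lie in $\HH$.

For $h\in G$ define
\[
\ell(h)=\sup_{g\in G}d(gy,ghy)\in[0,\infty].
\]
The substitution $g\mapsto gh$ and the triangle inequality give $\ell(h^{-1})=\ell(h)$ and $\ell(hh')\le \ell(h)+\ell(h')$. So the elements with $\ell(h)<\infty$ form a subgroup of $G$.

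Let $k\in\{2,3\}$ and $h\in C(\alpha^k)$. Then $\alpha^k$ fixes both $y$ and $hy$. For any $g\in G$, the homeomorphism $f=g\alpha^kg^{-1}$ therefore fixes $gy$ and $ghy$. It has no fixed point at infinity, and
\[
f^{6/k}=g\alpha^6g^{-1}=\alpha^6 .
\]
Theorem \ref{key} gives $d(gy,ghy)\le L$, and so $\ell(h)\le L$. By Lemma \ref{generate}(3), it follows that $\ell$ is finite on all of $G$.

For $g\in G$, the element $gx_ig^{-1}$ of $\Gamma$ has order two and fixes $gv_i$, so it is the rotation by $\pi$ about $gv_i$. It carries $gy$ to $gx_iy$. Hence $d(gy,gv_i)=\frac12 d(gy,gx_iy)\le\frac12\ell(x_i)$, and
\begin{equation}\label{bounded}
d(gv_2,gv_3)\le \tfrac12\bigl(\ell(x_2)+\ell(x_3)\bigr)<\infty\qquad\text{for all }g\in G.
\end{equation}

Now let $t=x_1x_2$, a nontrivial translation along the geodesic through $v_1$ and $v_2$. By \eqref{artin}, the automorphism $(\sigma_1^2)_*$ conjugates $x_1$ and $x_2$ by $t$ and fixes $x_3$. For $g=\sigma_1^{2j}$ we thus have $gx_2g^{-1}=t^jx_2t^{-j}$ and $gx_3g^{-1}=x_3$. Comparing centers of rotation gives $gv_2=t^jv_2$ and $gv_3=v_3$. Since $d(t^jv_2,v_3)\to\infty$ as $j\to\infty$, this contradicts \eqref{bounded}.
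\end{proof}

\section{general case}

\subsection{The proof of Theorem \ref{main}}
\begin{proof}
Let $S$ be $S_{0;n}$, $S_{0;n,1}$ or $S_{0;n}^1$ with $n\ge 6$, and suppose that $s:\Mod(S)\to\Homeo_+(S)$ is a section. Choose a closed disk in the interior of $S$ that contains six of the $n$ points in its interior and contains no other marked point. Extension by the identity defines a homomorphism $e:B_6\to\Mod(S)$.

The permutation that a homeomorphism induces on the marked points depends only on its mapping class, so each $s(e(b))$ preserves the set of six chosen points. Forget the remaining marked points and, if $S$ is the disk, collapse its boundary to an unmarked point. Then $s\circ e$ becomes a homomorphism $\rho:B_6\to\Homeo_+(S_{0;6})$. An isotopy in $S$ from $s(e(\sigma_i))$ to the $i$th half twist yields such an isotopy in $S_{0;6}$. Hence $pr_{0;6}\circ\rho$ is the natural homomorphism, contrary to Theorem \ref{local}.
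\end{proof}

\subsection{Application to closed surfaces}
For completeness we recall how the corollary is deduced in \cite{Chen}.

\begin{proof}[Proof of Corollary \ref{nielsen}]
Suppose that $s:\mathcal{H}_g\to\Homeo_+(S_g)$ is a lift. Then $\iota=s(\tau)$ is an involution acting by $-1$ on $H_1(S_g)$. Near each fixed point it is conjugate to a rotation, by Ker\'ekj\'art\'o's theorem \cite{CK}. The Lefschetz and Riemann--Hurwitz formulas show that $\iota$ has $2g+2$ fixed points and that $S_g/\iota$ is a sphere, which we regard as $S_{0;2g+2}$. The Birman--Hilden theorem \cite[Theorem 9.2]{FM} says that passing from a homeomorphism commuting with $\iota$ to the induced homeomorphism of $S_g/\iota$ defines an isomorphism
\[
\mathcal{H}_g/\langle\tau\rangle\cong\Mod(S_{0;2g+2}).
\]
The group $s(\mathcal{H}_g)$ commutes with $\iota$, so it acts on $S_g/\iota$, with $\iota$ acting trivially. This action is a section of $pr_{0;2g+2}$. As $2g+2\ge 6$, Theorem \ref{main} rules it out.
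\end{proof}

\section{the proof of theorem \ref{key}}

\begin{proof}
Suppose that $p,q$ are fixed points of $f$ with $d(p,q)>L$. In the Poincar\'e disk model we may assume, after conjugating by an isometry, that $p=0$ and $q\in(0,1)$. Then $f$ restricts to a homeomorphism of $\HHbar-\{0\}$, whose universal cover is
\[
(0,1]\times\R\to \HHbar-\{0\},\qquad (r,\theta)\mapsto re^{i\theta}.
\]
Let $F$ be the lift of $f$ that fixes $(q,0)$. For $r\in[q,1]$, let $\theta(r)$ be the second coordinate of $F^m(r,0)$. This is a continuous function, and $\theta(q)=0$.

For $q\le r<1$, every point of the segment $(-1,0)$ is at distance at least $d(0,r)\ge d(0,q)>L$ from $r$. So $f^m(r)$ is not on that segment, and $\theta(r)\ne\pm\pi$. Moreover $f^m(1)=1$, because $f^m$ has bounded displacement, and so $\theta(1)\in 2\pi\Z$. The intermediate value theorem forces $\theta(1)=0$; that is, $F^m$ fixes $(1,0)$.

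Having no fixed point on the circle at infinity, $f$ preserves the orientation of that circle. Hence $F$ restricts to an increasing homeomorphism of the line $\{1\}\times\R$, and a periodic point of such a homeomorphism is fixed. Therefore $F$ fixes $(1,0)$, and $f$ fixes the point $1$ of the circle at infinity, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir} J. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem{BFP} N. Broaddus, B. Farb and A. Putman, \emph{Irreducible Sp-representations and subgroup distortion in the mapping class group}, Comment. Math. Helv. 86 (2011), 537--556.

\bibitem{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, London Math. Soc. Student Texts 9, Cambridge University Press, 1988.

\bibitem{Chen} L. Chen, \emph{On the nonrealizability of braid groups by homeomorphisms}, Geom. Topol. 23 (2019), 3735--3749.

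\bibitem{CS} L. Chen and N. Salter, \emph{Global fixed points of mapping class group actions and a theorem of Markovic}, arXiv:2003.02440.

\bibitem{CK} A. Constantin and B. Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. 40 (1994), 193--204.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{Han} M. Handel, \emph{Global shadowing of pseudo-Anosov homeomorphisms}, Ergodic Theory Dynam. Systems 5 (1985), 373--377.

\bibitem{KT} A. Koropecki and F. A. Tal, \emph{Fully essential dynamics for area-preserving surface homeomorphisms}, arXiv:1507.04611.

\bibitem{LC} P. Le Calvez, \emph{A periodicity criterion and the section problem on the mapping class group}, arXiv:1202.3106.

\bibitem{MT} K. Mann and B. Tshishiku, \emph{Realization problems for diffeomorphism groups}, arXiv:1802.00490.

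\bibitem{Mar} V. Markovic, \emph{Realization of the mapping class group by homeomorphisms}, Invent. Math. 168 (2007), 523--566.

\bibitem{MS} V. Markovic and D. Saric, \emph{The mapping class group cannot be realized by homeomorphisms}, arXiv:0807.0182.

\bibitem{Mor} S. Morita, \emph{Characteristic classes of surface bundles}, Invent. Math. 90 (1987), 551--577.

\bibitem{ST} N. Salter and B. Tshishiku, \emph{On the non-realizability of braid groups by diffeomorphisms}, arXiv:1506.00941.

\bibitem{Thu} W. Thurston, answer to \emph{Realizing the braid group by homeomorphisms}, MathOverflow question 55555, February 2011.

\end{thebibliography}

\end{document}
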